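\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Symmetric spheres and the Weak Lefschetz Property]{Monomial algebras, centrally symmetric spheres and the Weak Lefschetz Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
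The face ring of a centrally symmetric simplicial polytope has an Artinian reduction by antisymmetric linear forms with the Strong Lefschetz property. It has been an open problem whether this, or at least the Weak Lefschetz property, extends to centrally symmetric simplicial spheres. We show that neither does. Our counterexamples are PL spheres, begin in dimension eight, and work over every field. We also give a combinatorial condition under which the answer is affirmative in characteristic zero, and show that the bound in it is sharp.
\end{abstract}

\maketitle

\section{Introduction}

A linear form $L$ in a standard graded Artinian algebra $A$ over a field $K$ is a {\em Lefschetz element} if each of the maps
\[
\times L : A_{j-1} \to A_j
\]
is injective or surjective. An algebra that contains such a form has the {\em Weak Lefschetz property (WLP)}. If $L$ can be chosen so that all of its powers act with maximal rank in every degree, then $A$ has the {\em Strong Lefschetz property (SLP)}. The best known applications of these properties concern face numbers. In characteristic zero, a general Artinian reduction of the Stanley--Reisner ring of a simplicial sphere has the SLP (see \cite{A}, \cite{PP}, \cite{APP}, \cite{KX}), and this extends the $g$-theorem from polytopes to spheres.

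For polytopes there is also a symmetric theory. Let $\Delta$ be the boundary complex of a centrally symmetric simplicial $d$-polytope. The coordinates of the vertices give a linear system of parameters for $\R[\Delta]$ that is {\em antisymmetric}, i.e.\ consists of combinations of the forms $x_v - x_{-v}$. The quotient has the SLP with respect to the sum of the variables. By restricting to the $(-1)$-eigenspace of the involution, Stanley \cite{St87} deduced that the $h$-vector of $\Delta$ satisfies
\begin{equation} \label{eq:stanley}
h_i - h_{i-1} \geq \binom{d}{i} - \binom{d}{i-1} \qquad \text{for } 1 \leq i \leq d/2.
\end{equation}
One would like to extend this Lefschetz theorem to spheres as well. The question is Problem 4.3 in the list compiled by Juhnke-Kubitzke and Mir\'o-Roig \cite{JM}.

\begin{problem} \label{main problem}
Assume that $\chara K = 0$. Let $\Delta$ be a centrally symmetric simplicial sphere and let $\Theta$ be a general antisymmetric linear system of parameters. Does $K[\Delta]/(\Theta)$ have the SLP, or the WLP, with respect to the sum of the variables?
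\end{problem}

Beyond polytopes, the best result we know of is due to Cruickshank, Jackson and Tanigawa \cite{CJT}, who proved a conjecture of Klee, Nevo, Novik and Zheng \cite{KNNZ} on symmetric rigidity. For spheres of dimension at least two their theorem says that the multiplication from degree one to degree two is injective. This gives \eqref{eq:stanley} for $i=2$.

In this paper we answer both parts of Problem \ref{main problem} in the negative. For instance (Example \ref{ex:nine}), there is a centrally symmetric PL triangulation of $S^8$ for which no antisymmetric system of parameters, over any field, gives an algebra with the WLP. Its involution is the usual antipodal map, up to a PL homeomorphism.

Our starting point is the method by which Migliore, Mir\'o-Roig and Nagel \cite{MMN} show that certain monomial algebras fail to have the WLP in every characteristic. Rescaling the variables reduces the question to the sum of the variables. One then writes down a signed sum of monomials in which, after multiplication, the terms cancel in pairs (\cite{MMN}, Proposition 2.2 and Theorems 3.3 and 4.3). The algebra in Problem \ref{main problem} is not monomial. However, setting $x_v = x_{-v}$ kills all antisymmetric forms and turns the relation $x_v x_{-v}$ into a square. So the algebra has monomial quotients that do not depend on $\Theta$, and the method applies to these. The main difficulty is to find a quotient on which the cancellation takes place beyond the middle degree, and which comes from a complex that fits into the sphere.

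In Section \ref{sec:tools} we fix notation and collect the results from algebra and PL topology that we use. In Section \ref{sec:monomial} we study a monomial algebra in eight variables that comes from a triangulated torus. The key observation is that the complex obtained by doubling each vertex of this torus embeds in $\R^4$ (Proposition \ref{prop:embed}). For a flag triangulation this would be impossible, by \cite{ADOS}.

Section \ref{sec:fail} contains our main result (Theorem \ref{thm:main}). For each $d \geq 9$ we construct centrally symmetric PL spheres of dimension $d-1$ such that, modulo any antisymmetric system of parameters, no linear form multiplies onto degree $\lfloor (7d-2)/12 \rfloor$. Thus the WLP fails for $d = 9$, $d = 11$ and all $d \geq 13$. The cokernel can be made arbitrarily large, and the failure occurs on both eigenspaces of the involution. A variant shows that the SLP can fail for every $d \geq 9$ (Corollary \ref{cor:slp}).

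In Section \ref{sec:positive} we show that the failure is caused by vertices that are adjacent to two antipodal vertices. If no face with more than $d/2$ elements consists of such vertices, then the SLP holds in Problem \ref{main problem} (Theorem \ref{thm:positive}). The bound $d/2$ is sharp for every odd $d \geq 9$. Section \ref{sec:final} lists some questions that we leave open, among them the numerical inequality \eqref{eq:stanley} for spheres.

\tableofcontents


\section{Tools for studying symmetric spheres} \label{sec:tools}

All simplicial complexes are finite. We write $K[\Delta]$ for the Stanley--Reisner ring of $\Delta$, with one variable $x_v$ for each vertex, and $*$ for the join. A subcomplex $X \subset \Delta$ is {\em induced} if it contains every face of $\Delta$ whose vertices lie in $X$. A {\em PL sphere} is a complex or polyhedron that is PL homeomorphic to the boundary of a simplex.

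A complex is {\em centrally symmetric}, or {\em cs}, if it is equipped with a simplicial involution $v \mapsto -v$ that fixes no non-empty face. In particular, no face contains both $v$ and $-v$. We denote by $\alpha$ the induced automorphism of $K[\Delta]$. A linear form is {\em antisymmetric} if it is a combination of the forms $x_v - x_{-v}$, and {\em symmetric} if it is a combination of the forms $x_v + x_{-v}$. When we say that one cs complex is a {\em cs subcomplex} of another, we require the inclusion to commute with the involutions.

Let $\Delta$ be a simplicial sphere of dimension $d-1$. We use the following standard facts (see \cite{St96}, Chapters II and III). Linear forms $\Theta = \theta_1,\dots,\theta_d$ are a system of parameters if and only if their restrictions to each facet are linearly independent. In this case $A = K[\Delta]/(\Theta)$ is Gorenstein of socle degree $d$, and its Hilbert function is the $h$-vector of $\Delta$. It is spanned by the squarefree monomials $x_\sigma$ with $\sigma \in \Delta$, and $x_\sigma$ spans $A_d$ for every facet $\sigma$.

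If $\Delta$ is cs and all $\theta_j$ are antisymmetric, we call $A$ an {\em antisymmetric reduction} of $K[\Delta]$. By the criterion above, $d$ general antisymmetric forms over an infinite field give such a reduction. In characteristic zero we write $A = A^+ \oplus A^-$ for the decomposition into eigenspaces of $\alpha$. Stanley \cite{St87} showed that $2 \dim A_i^- = h_i - \binom{d}{i}$. In particular,
\begin{equation} \label{eq:socle}
\text{$\alpha$ acts trivially on $A_d$.}
\end{equation}
Hence multiplication pairs $A_i^+$ perfectly with $A_{d-i}^+$, and $A_i^-$ with $A_{d-i}^-$.

The following familiar observation lets us concentrate on surjectivity (compare \cite{MMN}, Proposition 2.1).

\begin{lemma} \label{lem:surj}
Let $A$ be a standard graded Artinian Gorenstein algebra of socle degree $d$, and let $L \in A_1$. If $(A/LA)_e \neq 0$ for some $e > d/2$, then $L$ is not a Lefschetz element.
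\end{lemma}

\begin{proof}
Since $A/LA$ is standard graded, it is non-zero in all degrees $0 \leq j \leq e$. If $L$ were a Lefschetz element, then $A_{j-1} \to A_j$ would be injective and not surjective for all these $j$. This gives $\dim A_{d-e} < \dim A_e$, contradicting the symmetry of the Hilbert function.
\end{proof}

For elementary PL topology we refer to \cite{RS}. We need three further results. The first is Gugenheim's unknotting theorem (\cite{Gu}; see also \cite{DV}, Section 4.1). The second is due to Adiprasito and Pat\'akov\'a (\cite{AP}, Theorem 2), and the third to Novik and Zheng \cite{NZ1}.

\begin{theorem} \label{thm:cited} \
\begin{itemize}
\item[(a)] Let $X$ be a compact polyhedron of dimension $k$, and let $m \geq 2k+2$. If $f, f' : X \to S^m$ are PL embeddings, then $f' = \psi \circ f$ for some PL homeomorphism $\psi$ of $S^m$.

\item[(b)] If a simplicial complex $X$ admits a PL embedding in $S^m$, then some PL triangulation of $S^m$ contains $X$, without subdivision, as a subcomplex.

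\item[(c)] For $m \geq 3$ and $n \geq m+1$ there is a cs PL $m$-sphere with $2n$ vertices in which every set of at most $\lceil m/2 \rceil$ vertices, no two of them antipodal, is a face.
\end{itemize}
\end{theorem}

Finally, we recall the derived subdivision of a complex $\Lambda$ relative to a subcomplex $X$. It is obtained by stellar subdivisions at all faces not in $X$, in order of decreasing dimension, and we denote it by $\sd(\Lambda,X)$. Its vertices are those of $X$ and one vertex $b_\sigma$ for each $\sigma \in \Lambda \setminus X$. Its faces are the sets
\[
\rho \cup \{ b_{\sigma_1},\dots,b_{\sigma_s} \} \quad \text{with} \quad s \geq 0, \ \ \rho \in X, \ \ \sigma_i \in \Lambda \setminus X, \ \ \rho \subsetneq \sigma_1 \subsetneq \dots \subsetneq \sigma_s .
\]

\begin{lemma} \label{lem:sd}
The complex $X$ is induced in $\sd(\Lambda,X)$. If $X$ is a cs subcomplex of a cs complex $\Lambda$, then $\sd(\Lambda,X)$ is cs, and no vertex $b_\sigma$ is adjacent to two antipodal vertices.
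\end{lemma}

\begin{proof}
The first two claims follow from the description of the faces, with $-b_\sigma = b_{-\sigma}$. Two antipodal neighbors of $b_\sigma$ would give a non-empty face $\tau \in \Lambda$ such that $\tau$ and $-\tau$ are both comparable with $\sigma$ under inclusion. As $\tau$ and $-\tau$ are disjoint, both must be contained in $\sigma$. This is impossible in a cs complex.
\end{proof}


\section{A monomial algebra in eight variables} \label{sec:monomial}

Let $\Gamma$ be the complex on the vertex set $\Z/8\Z$ whose facets are the sixteen triangles
\[
\{ i, i+1, i+3 \} \quad \text{and} \quad \{ i, i+2, i+3 \}, \qquad i \in \Z/8\Z .
\]
We call those of the first kind {\em positive} and the others {\em negative}. This is one of the well-known cyclic triangulations of the torus. Its edges are the pairs $\{i,i+j\}$ with $j = 1,2,3$, and each triangle has one edge for each value of $j$. It follows that
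\begin{equation} \label{eq:two}
\text{each edge lies in exactly one positive and one negative triangle.}
\end{equation}
Consider the monomial algebra
\[
B = K[y_0,\dots,y_7] \big/ \big( I_\Gamma + (y_0^2,\dots,y_7^2) \big),
\]
where $I_\Gamma$ is the Stanley--Reisner ideal. It has a basis of monomials $y_\sigma$ with $\sigma \in \Gamma$, so its Hilbert function is $1, 8, 24, 16$.

\begin{lemma} \label{lem:cancel}
For every field $K$ and every linear form $\ell \in B$, we have $(B/\ell B)_3 \neq 0$.
\end{lemma}

\begin{proof}
We may extend $K$ and assume that it is infinite. Surjectivity of $\times \ell : B_2 \to B_3$ is an open condition on $\ell$, so it suffices to rule it out when all coefficients of $\ell$ are non-zero. After rescaling the variables we have $\ell = y_0 + \dots + y_7$.

Define $\varphi : B_3 \to K$ by $\varphi(y_\sigma) = 1$ if $\sigma$ is positive and $\varphi(y_\sigma) = -1$ if $\sigma$ is negative. If $\rho$ is an edge, then $\ell y_\rho$ is the sum of the monomials of the triangles containing $\rho$. By \eqref{eq:two} we get $\varphi(\ell y_\rho) = 0$. Thus the non-zero functional $\varphi$ vanishes on $\ell B_2$.
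\end{proof}

\begin{remark}
Lemma \ref{lem:cancel} is not new. The proof is the cancellation argument of \cite{MMN}, and the statement is an instance of the criterion of Dao and Nair for pseudomanifolds with bipartite dual graph (\cite{DN}, Theorem 4.2). See also \cite{H} for a connection between the examples of \cite{MMN} and stresses.
\end{remark}

Let $\Omega$ be the {\em octahedralization} of $\Gamma$, in the sense of \cite{ADOS}. Its vertices are the pairs $(v,\varepsilon)$ with $v \in \Z/8\Z$ and $\varepsilon = \pm 1$. Its faces are the sets $\{ (v,\varepsilon_v) \mid v \in \sigma \}$, where $\sigma \in \Gamma$ and the signs are arbitrary. So $\Omega$ is a two-dimensional cs complex, with $-(v,\varepsilon) = (v,-\varepsilon)$. Sending both $x_{(v,1)}$ and $x_{(v,-1)}$ to $y_v$ defines a surjection
\begin{equation} \label{eq:fold}
K[\Omega] \to B
\end{equation}
that kills all antisymmetric linear forms.

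Every two-dimensional complex embeds in $\R^5$. Our construction rests on the fact that for $\Omega$ one dimension can be saved.

\begin{proposition} \label{prop:embed}
The complex $\Omega$ admits a PL embedding in $\R^4$.
\end{proposition}

\begin{proof}
Let $\mathbf e_c$, $c \in \Z/4\Z$, be a basis of $\R^4$, and let $P$ be the boundary of the cross-polytope with vertices $\pm \mathbf e_c$. We first embed $\Omega$ in $P \times (\R/8\Z)$.

Each non-empty face $\sigma \in \Gamma$ lifts to a set $\tilde\sigma$ of integers of diameter at most $3$, and this lift is unique up to translation by $8\Z$. Write a point of $\Omega$ as $z = \sum_{v \in \tilde\sigma} t_v \, (v,\varepsilon_v)$, with all $t_v > 0$ and $\sum t_v = 1$. Set
\[
\pi(z) = \sum_{v \in \tilde\sigma} t_v \varepsilon_v \, \mathbf e_{v \bmod 4}, \qquad
\eta(z) = \sum_{v \in \tilde\sigma} t_v \, v \ \in \R/8\Z .
\]
The elements of $\tilde\sigma$ are distinct modulo $4$, so $\pi(z) \in P$. Both maps are well defined and affine on each simplex.

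We claim that $(\pi,\eta)$ is injective. Suppose that $z$ and $z'$ have the same image, and let $\tilde\sigma$ and $\tilde\sigma'$ be the corresponding lifts. From $\pi(z) = \pi(z')$ we see that the same residue classes $c$ modulo $4$ occur in $\tilde\sigma$ and in $\tilde\sigma'$, with the same weights $t_c > 0$ and the same signs. Let $v_c \in \tilde\sigma$ and $v'_c \in \tilde\sigma'$ be the elements in the class $c$. Since $\eta(z) = \eta(z')$ and the weights add up to one, we can translate $\tilde\sigma'$ by a multiple of $8$ so that
\[
\sum_c t_c (v_c - v'_c) = 0 \quad \text{in } \R.
\]
Each difference $v_c - v'_c$ is a multiple of $4$. If they are not all zero, then there are classes $b$ and $c$ with $v_b - v'_b \geq 4$ and $v_c - v'_c \leq -4$. This gives
\[
8 \leq (v_b - v_c) + (v'_c - v'_b) \leq 3 + 3,
\]
which is absurd. So $z = z'$, and the claim follows.

The image of $\pi$ lies in the $2$-skeleton of the $3$-sphere $P$. Hence it lies in the PL ball obtained by removing the interior of one facet. Thus $\Omega$ embeds in $[0,1]^3 \times S^1$. This is the product of a square and a planar annulus, so it has a PL embedding in $\R^4$.
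\end{proof}

\begin{remark}
The choice of triangulation matters. By \cite{ADOS}, the octahedralization of a two-dimensional {\em flag} complex with non-zero second homology modulo $2$ does not embed in $\R^4$. Our torus is not flag, since the triangles $\{i,i+1,i+2\}$ are missing.

Notice also that $\Omega$ has no embedding in $S^4$ that commutes with the antipodal map. Two disjoint triangles of $\Gamma$ give two disjoint invariant $2$-spheres in $\Omega$, and by the Borsuk--Ulam theorem their images would have to meet. We will make room for the symmetry by taking a join.
\end{remark}

For $r \geq 1$ let $\Omega_r$ be the join of $r$ copies of $\Omega$. It is a cs complex of dimension $3r-1$. For $N \geq g \geq 1$ let $G$ be the complex of all subsets with at most $g$ elements of a set of size $N$, and let $-G$ be a disjoint copy of $G$. We define
\[
Y_{r,g,N} = \Omega_r * (G \sqcup -G).
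\]
This is a cs complex, whose involution exchanges $G$ and $-G$.

\begin{proposition} \label{prop:coker}
Let $\Delta$ be a cs complex that contains $Y_{r,g,N}$ as a cs subcomplex. Let $\Theta$ be a sequence of $d$ antisymmetric linear forms, where $N \geq d+2$, and let $L$ be any linear form. Set $Q = K[\Delta]/(\Theta,L)$. Then:
\begin{itemize}
\item[(a)] $\dim Q_{3r+g} \geq 2 \binom{N-d+g-2}{g} > 0$.

\item[(b)] If $\chara K \neq 2$ and $L$ is symmetric, then each of the two eigenspaces of $\alpha$ on $Q_{3r+g}$ has dimension at least $\binom{N-d+g-2}{g}$.
\end{itemize}
\end{proposition}

\begin{proof}
Restricting to $Y_{r,g,N}$ and applying \eqref{eq:fold} to each copy of $\Omega$, we get a surjection
\[
K[\Delta] \to B^{\otimes r} \otimes K[G \sqcup -G].
\]
It sends $\Theta$ to a sequence $\bar\Theta$ of linear forms in the last factor. It sends $L$ to a sum $\ell_1 + \dots + \ell_r + \bar L$, with one summand from each factor. Dividing by each summand separately, we obtain a surjection
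\[
Q \to (B/\ell_1 B) \otimes \dots \otimes (B/\ell_r B) \otimes C, \qquad C = K[G \sqcup -G]/(\bar\Theta,\bar L).
\]

Let $C'$ and $C''$ be the quotients of $K[G]$ and $K[-G]$ by the restrictions of $\bar\Theta$ and $\bar L$. Since $K[G \sqcup -G]_g = K[G]_g \oplus K[-G]_g$, the natural map $C_g \to C'_g \oplus C''_g$ is surjective. So $Q_{3r+g}$ maps onto
\begin{equation} \label{eq:target}
(B/\ell_1 B)_3 \otimes \dots \otimes (B/\ell_r B)_3 \otimes (C'_g \oplus C''_g).
\end{equation}
In degrees at most $g$, the ring $K[G]$ agrees with a polynomial ring in $N$ variables. Hence in these degrees $C'$ agrees with a polynomial ring in at least $N-d-1$ variables, and so does $C''$. Thus $C'_g$ and $C''_g$ have dimension at least $\binom{N-d+g-2}{g}$. The first $r$ factors in \eqref{eq:target} are non-zero by Lemma \ref{lem:cancel}. This proves (a).

If $L$ is symmetric, then the surjection onto \eqref{eq:target} is equivariant, where $\alpha$ fixes the first $r$ factors and exchanges $C'_g$ and $C''_g$. Part (b) follows.
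\end{proof}

The dual of the map \eqref{eq:fold} consists of squarefree polynomials in the sums $x_v + x_{-v}$. Such stresses were used by Novik and Zheng \cite{NZ2} to study equality in Stanley's bounds.


\section{Symmetric spheres without the WLP} \label{sec:fail}

Before stating the main theorem, we show that $Y_{r,g,N}$ fits into a cs sphere of small dimension.

\begin{proposition} \label{prop:sphere}
Assume that $d \geq 5r+2g$ and $d \geq 6r+2$. Then, for every $N \geq g$, there is a cs PL sphere of dimension $d-1$ that contains $Y_{r,g,N}$ as a cs subcomplex.
\end{proposition}

\begin{proof}
We will place $\Omega_r * G$ in a ball with symmetric boundary, and then glue two copies of this ball. There are four steps.

\medskip

\noindent {\bf Step 1.} {\em An embedding in a ball.} By Proposition \ref{prop:embed}, $\Omega_r$ has a PL embedding in the join $S$ of $r$ copies of $S^4$, which is a PL sphere of dimension $5r-1$. Let $D$ be a simplex of dimension $d-1-5r$. This number is at least $2g-1 = 2 \dim G + 1$, so by general position $G$ embeds linearly in the interior of $D$.

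The join $M = S * D$ is a PL ball of dimension $d-1$ with boundary $S * \partial D$. Joining the two embeddings gives a PL embedding
\[
f : \Omega_r * G \to M \quad \text{with} \quad f^{-1}(\partial M) = \Omega_r .
\]

\medskip

\noindent {\bf Step 2.} {\em A symmetric boundary.} Apply Theorem \ref{thm:cited}(c) with $m = d-2$ and $n \geq \max\{ 8r, d-1 \}$, and call the resulting cs sphere $\Sigma$. The faces of $\Omega_r$ have at most $3r \leq (d-2)/2$ vertices. So, after matching the $8r$ antipodal pairs of vertices of $\Omega_r$ with antipodal pairs of $\Sigma$, we may regard $\Omega_r$ as a cs subcomplex of $\Sigma$.

Now $\Omega_r$ is embedded in the two PL $(d-2)$-spheres $\Sigma$ and $\partial M$, and
\[
2 \dim \Omega_r + 2 = 6r \leq d-2 .
\]
By Theorem \ref{thm:cited}(a), there is a PL homeomorphism $\psi : \Sigma \to \partial M$ that agrees with $f$ on $\Omega_r$. Let $a$ be a new vertex. Attaching the cone $a * \Sigma$ to $M$ along $\psi$ gives a PL $(d-1)$-sphere. By Step 1, this sphere contains a PL embedded copy of the simplicial complex
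\[
X = (a * \Sigma) \cup (\Omega_r * G),
\]
in which the two pieces meet exactly in $\Omega_r$.

\medskip

\noindent {\bf Step 3.} {\em A triangulated ball.} By Theorem \ref{thm:cited}(b) and Lemma \ref{lem:sd}, there is a simplicial PL $(d-1)$-sphere $\Lambda$ that contains $X$ as an induced subcomplex. The link of $a$ in $\Lambda$ is a $(d-2)$-sphere containing the $(d-2)$-sphere $\Sigma$, so it equals $\Sigma$.

Let $\Lambda_0$ consist of the faces of $\Lambda$ that do not contain $a$. This is the closure of the complement of the star of $a$, and hence a PL ball with boundary $\Sigma$ (\cite{RS}, Corollary 3.13). It contains $\Omega_r * G$, and no vertex of $G$ lies in $\Sigma$. Moreover, $\Sigma$ is induced in $X$, and therefore in $\Lambda_0$.

\medskip

\noindent {\bf Step 4.} {\em Doubling.} Take a second copy $\Lambda'_0$ of $\Lambda_0$, and write $v'$ for the copy of a vertex $v$. For each vertex $v$ of $\Sigma$, identify $v'$ with $-v$. Since $\Sigma$ is induced, the two balls now have exactly the faces of $\Sigma$ in common. So $\Delta = \Lambda_0 \cup \Lambda'_0$ is a simplicial PL sphere of dimension $d-1$.

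The rule $v \leftrightarrow v'$ defines a simplicial involution of $\Delta$ that extends the involution of $\Sigma$. It fixes no non-empty face of $\Sigma$, and it exchanges $\Lambda_0 \setminus \Sigma$ and $\Lambda'_0 \setminus \Sigma$. Thus $\Delta$ is cs. Finally, $\Delta$ contains $\Omega_r * G$ and its image under the involution, and their union is $Y_{r,g,N}$.
\end{proof}

We can now answer Problem \ref{main problem}.

\begin{theorem} \label{thm:main}
Let $d \geq 9$ and $c \geq 1$ be integers, and set $e = \lfloor (7d-2)/12 \rfloor$. Then there is a cs PL sphere $\Delta$ of dimension $d-1$ such that the following statements hold for every field $K$ and every antisymmetric reduction $A$ of $K[\Delta]$.
\begin{itemize}
\item[(a)] For every linear form $L$, the cokernel of $\times L : A_{e-1} \to A_e$ has dimension at least $2c$.

\item[(b)] If $d \neq 10, 12$, then $A$ fails to have the WLP.

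\item[(c)] If $\chara K = 0$ and $L$ is symmetric, then each of the maps
\[
\times L : A^+_{d-e} \to A^+_{d-e+1} \quad \text{and} \quad \times L : A^-_{d-e} \to A^-_{d-e+1}
\]
has a kernel of dimension at least $c$.
\end{itemize}
\end{theorem}

\begin{proof}
Set
\[
r = \left\lfloor \frac{d-2}{6} \right\rfloor \quad \text{and} \quad g = \left\lfloor \frac{d-5r}{2} \right\rfloor .
\]
Then $r$ and $g$ are positive, both hypotheses of Proposition \ref{prop:sphere} hold, and
\[
3r + g = \left\lfloor \frac{d+r}{2} \right\rfloor = e.
\]
Choose $N \geq d+2$ with $\binom{N-d+g-2}{g} \geq c$, and let $\Delta$ be the sphere given by Proposition \ref{prop:sphere}. Part (a) is now Proposition \ref{prop:coker}(a).

If $d$ is odd, then $e > d/2$ because $r \geq 1$. If $d \geq 14$, then $e > d/2$ because $r \geq 2$. So (b) follows from (a) and Lemma \ref{lem:surj}.

By \eqref{eq:socle}, the maps in (c) are dual to the maps $\times L : A^{\pm}_{e-1} \to A^{\pm}_e$. Their cokernels are the two eigenspaces of $(A/LA)_e$, so (c) follows from Proposition \ref{prop:coker}(b).
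\end{proof}

For the SLP there is no need to exclude any value of $d \geq 9$.

\begin{corollary} \label{cor:slp}
For every $d \geq 9$ there is a cs PL sphere of dimension $d-1$ such that, over any field, none of its antisymmetric reductions has the SLP.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} we may assume that $d$ is $10$ or $12$. Put $g = d/2 - 3$. Proposition \ref{prop:sphere}, applied with $d-1$ in place of $d$, gives a cs PL $(d-2)$-sphere $\Delta_0$ containing $Y_{1,g,d+2}$. Let $\Delta$ be its suspension, with antipodal suspension points $u$ and $-u$.

Let $A = K[\Delta]/(\Theta)$ be an antisymmetric reduction, and let $L$ be a linear form. Sending $x_u$ and $x_{-u}$ to $y$ gives a surjection $K[\Delta] \to K[\Delta_0] \otimes K[y]/(y^2)$. It takes $\Theta$ to a sequence $\Theta_0$ of $d$ antisymmetric forms in $K[\Delta_0]$. It takes $L$ to $L_0 + \lambda y$, for some $L_0 \in K[\Delta_0]_1$ and $\lambda \in K$. Hence $A/L^2 A$ maps onto
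\[
K[\Delta_0]/(\Theta_0,L_0) \otimes K[y]/(y^2).
\]
By Proposition \ref{prop:coker}, the first factor is non-zero in degree $3+g = d/2$. So the map $\times L^2 : A_{d/2-1} \to A_{d/2+1}$ is not surjective. Its source and target have the same dimension, so it does not have maximal rank.
\end{proof}

\begin{example} \label{ex:nine}
The smallest case is $d = 9$, $r = 1$, $g = 2$ and $N = 11$. Here $G$ is the complete graph on eleven vertices, and $Y_{1,2,11}$ is a four-dimensional complex with $38$ vertices. For the resulting $8$-sphere $\Delta$ we have $\dim A_4 = \dim A_5$, and every map $\times L : A_4 \to A_5$ has corank at least two.

In this case Theorem \ref{thm:cited}(c) is not needed. In Step 2 we can take for $\Sigma$ the boundary of the eight-dimensional cross-polytope, which has the same sixteen vertices as $\Omega$. The identity of $\Sigma$ extends to a PL homeomorphism from the ball $\Lambda_0$ to the cone over $\Sigma$. Doubling it gives an equivariant PL homeomorphism from $\Delta$ to the boundary of the nine-dimensional cross-polytope. So the failure of the WLP is not due to an exotic involution.
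\end{example}


\section{A class of symmetric spheres with the SLP} \label{sec:positive}

Call a vertex of a cs complex {\em ordinary} if it is not adjacent to two antipodal vertices. Equivalently, the vertices of its closed star lie in distinct antipodal pairs. No vertex of $Y_{r,g,N}$ is ordinary. We now show that every counterexample to Problem \ref{main problem} has a large face without ordinary vertices.

We use the anisotropy theorem of Papadakis and Petrotou \cite{PP} (see also \cite{APP}), in the version over $\Q$ proved by Karu and Xiao \cite{KX}. It holds for integral homology spheres, and so it applies to the vertex links of a simplicial sphere.

\begin{theorem}[\cite{KX}] \label{thm:aniso}
Let $\Lambda$ be an integral homology sphere of dimension $n-1$. Let $\F = \Q(a_{j,u})$, where the $a_{j,u}$ are indeterminates, $1 \leq j \leq n$, and $u$ runs over the vertices of $\Lambda$. Let $H$ be the quotient of $\F[\Lambda]$ by the $n$ forms $\sum_u a_{j,u} x_u$, and let $\ell = \sum_u x_u$. If $i \leq n/2$ and $0 \neq f \in H_i$, then $\ell^{n-2i} f^2 \neq 0$.
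\end{theorem}

An anisotropic quadratic form stays anisotropic over a purely transcendental extension, so we may replace $\F$ by such an extension. The proof below passes from the links to the whole sphere, as in McMullen's inductive proof of the hard Lefschetz theorem for polytopes \cite{McM}. Anisotropy takes the place of positivity.

\begin{theorem} \label{thm:positive}
Assume that $\chara K = 0$. Let $\Delta$ be a cs simplicial sphere of dimension $d-1 \geq 1$ in which every face with more than $d/2$ elements contains an ordinary vertex. Then a general antisymmetric reduction of $K[\Delta]$ has the SLP with respect to the sum of the variables.
\end{theorem}

\begin{proof}
For one vertex $v$ in each antipodal pair, take indeterminates $p_{1,v},\dots,p_{d,v}$ and $s_v$. Set $p_{j,-v} = -p_{j,v}$ and $s_{-v} = s_v$. Let $\F = \Q(p,s)$, and put
\[
\theta_j = \sum_v p_{j,v} x_v, \qquad L = \sum_v s_v x_v, \qquad A = \F[\Delta]/(\theta_1,\dots,\theta_d).
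\]
It is enough to show that $\times L^{d-2i} : A_i \to A_{d-i}$ is injective, and hence bijective, for all $i < d/2$. Indeed, the substitution $x_v \mapsto x_v/s_v$ preserves antisymmetry and turns $L$ into the sum of the variables. The required property is an open condition on $\Theta$ that is defined over $\Q$. If it holds at one $\F$-point, then it holds at a general $K$-point.

So let $k = d-2i \geq 1$, and suppose that $f \in A_i$ satisfies $L^k f = 0$. Since $\alpha$ fixes $L$, we may assume that $\alpha(f) = \pm f$.

\medskip

\noindent {\bf Step 1.} We claim that $x_v L^{k-1} f^2 = 0$ for every vertex $v$.

The algebra $A$ is defined over $\Q(p)$, so $\partial = \partial/\partial s_v$ acts on it as a derivation. Applying $\partial$ to $L^k f^2 = 0$, we get
\[
k (x_v + x_{-v}) L^{k-1} f^2 + 2 L^k f \, \partial f = 0 .
\]
The second summand is zero. The elements $x_v L^{k-1} f^2$ and $x_{-v} L^{k-1} f^2$ of $A_d$ are exchanged by $\alpha$, so they are equal by \eqref{eq:socle}. As $2k \neq 0$ in $\F$, the claim follows.

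\medskip

\noindent {\bf Step 2.} We claim that $x_v f = 0$ for every ordinary vertex $v$.

Let $H = \F[\st v]/(\theta_1,\dots,\theta_d)$, where $\st v$ is the closed star. This is a quotient of $A$, and multiplication by $x_v$ induces a map $H \to A$ of degree one. Use $\theta_d$ to eliminate $x_v$. Then $H$ becomes the quotient of $\F[\lk v]$ by the forms $\sum_u p'_{j,u} x_u$ with $1 \leq j \leq d-1$, and $L$ becomes $\sum_u s'_u x_u$. Here $u$ runs over the vertices of the link, and
\[
p'_{j,u} = p_{j,u} - \frac{p_{j,v} \, p_{d,u}}{p_{d,v}}, \qquad s'_u = s_u - \frac{s_v \, p_{d,u}}{p_{d,v}} .
\]
Since $v$ is ordinary, different vertices of $\st v$ carry different indeterminates. Therefore, replacing $p_{j,u}$ by $a_{j,u} = p'_{j,u}/s'_u$ for $j < d$, and $s_u$ by $s'_u$, is an invertible change of the generators of $\F$. In particular, the $a_{j,u}$ are algebraically independent, and $\F$ is purely transcendental over $\Q(a_{j,u})$. In the variables $s'_u x_u$, the algebra $H$ and the form $L$ are thus as in Theorem \ref{thm:aniso}, with $n = d-1$.

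The space $H_{d-1}$ is one-dimensional. The map $\times x_v : H_{d-1} \to A_d$ is injective because its image contains the monomial of a facet. By Step 1 we get $L^{d-1-2i} f^2 = 0$ in $H$. Theorem \ref{thm:aniso} now shows that $f = 0$ in $H$, and so $x_v f = 0$ in $A$.

\medskip

Finally, $A_{d-i}$ is spanned by the monomials of faces with $d-i > d/2$ elements. Each of these faces contains an ordinary vertex, so $f \cdot A_{d-i} = 0$ by Step 2. Since $A$ is Gorenstein, $f = 0$.
\end{proof}

\begin{corollary}
Problem \ref{main problem} has an affirmative answer for the barycentric subdivision of any cs simplicial sphere of positive dimension.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:sd} with $X = \{ \emptyset \}$, all vertices of the subdivision are ordinary.
\end{proof}

The bound $d/2$ in Theorem \ref{thm:positive} cannot be raised.

\begin{corollary} \label{cor:sharp}
For every odd $d \geq 9$ there is a cs PL sphere of dimension $d-1$ in which every face with more than $(d+1)/2$ elements contains an ordinary vertex, and none of whose antisymmetric reductions has the WLP.
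\end{corollary}

\begin{proof}
Let $g = (d-5)/2$ and $Y = Y_{1,g,d+2}$. Let $\Delta \supset Y$ be given by Proposition \ref{prop:sphere}, and consider $\sd(\Delta,Y)$. By Lemma \ref{lem:sd}, a face without ordinary vertices belongs to $Y$, so it has at most $3+g = (d+1)/2$ elements. Since $\sd(\Delta,Y)$ still contains $Y$, the WLP fails by Proposition \ref{prop:coker} and Lemma \ref{lem:surj}.
\end{proof}


\section{Final Comments} \label{sec:final}

Stanley's proof of \eqref{eq:stanley} uses the injectivity of $\times L : A^-_{i-1} \to A^-_i$ for $i \leq d/2$. By Theorem \ref{thm:main}(c), this can fail for spheres when $d = 14$ and $i = 7$. For large $d$ it can fail when $i$ is about $5d/12$. So that argument does not extend to all cs spheres. On the other hand, we have not computed the face numbers of our spheres, and we do not claim that they violate \eqref{eq:stanley}.

\begin{question}
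Our results do not decide the following.
\begin{enumerate}
\item Does every cs simplicial sphere satisfy \eqref{eq:stanley}?

\item What is the least $d$ for which Problem \ref{main problem} has a negative answer? Can the WLP fail for $d = 10$ or $d = 12$?

\item In Theorem \ref{thm:main}(a), can $7/12$ be replaced by a larger constant?

\item Is the answer to Problem \ref{main problem} affirmative for cs {\em flag} spheres?
\end{enumerate}
\end{question}


\end{document}
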